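\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Nearly linear edge-connectivity suffices for decompositions into bounded-degree trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bar\'at--Thomassen conjecture, now a theorem, states that for each tree $T$ with $m$ edges there is a number $k_T$ such that every $k_T$-edge-connected graph of size divisible by $m$ decomposes into copies of $T$. The published bounds on $k_T$ are exponential in $m$. We prove that $k_T\le m(\Delta\log m)^{O(1)}$, where $\Delta$ is the maximum degree of $T$. In fact, edge-connectivity $O(\Delta^2\log m)$ and minimum degree $m(\Delta\log m)^{O(1)}$ suffice. For bounded $\Delta\ge3$, the first condition is optimal up to a constant factor and the second up to a polylogarithmic factor.
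\end{abstract}

\maketitle

\section{Introduction}

Given a tree $T$, a \emph{$T$-decomposition} of a graph $G$ is a partition of $E(G)$ into copies of $T$. Bar\'at and Thomassen~\cite{BT} conjectured the following statement. Botler, Mota, Oshiro and Wakabayashi~\cite{BMOW} proved it for paths, and Bensmail, Harutyunyan, Le, Merker and Thomass\'e~\cite{BHLMT} proved it in general.

\begin{theorem}\label{thm:BT}
For each tree $T$ there is a least number $k_T$ such that every $k_T$-edge-connected graph whose size is divisible by $|E(T)|$ has a $T$-decomposition.
\end{theorem}

Let $m=|E(T)|$. The graph $K_m$, with a perfect matching removed when $m$ is even, shows that $k_T\ge m-1$. A linear upper bound holds for stars~\cite{LTWZ}, and~\cite{BMOW} gives a quadratic bound for paths in bipartite graphs. For general trees the bound of~\cite{BHLMT} is factorial. The best bound in the literature is due to Hasanvand~\cite{Has}: edge-connectivity $O(m)$ and minimum degree $2^{O(m)}$ suffice.

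Bensmail, Harutyunyan, Le and Thomass\'e~\cite{BHLT} conjectured that, when the minimum degree is large, the edge-connectivity need only depend on the maximum degree of $T$, and they proved this for paths. Klimo\v{s}ov\'a and Thomass\'e~\cite{KT1} showed that it fails for binary trees.

In this paper we determine both requirements almost exactly for trees of small maximum degree.

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. Let $T$ be a tree with $m\ge2$ edges and maximum degree $\Delta$. If $G$ is $C\Delta^2\log m$-edge-connected, has minimum degree at least $m(\Delta\log m)^C$, and has size divisible by $m$, then $G$ has a $T$-decomposition.
\end{theorem}

In particular, $k_T\le m(\Delta\log m)^{O(1)}$. Thus $k_T=m^{1+o(1)}$ whenever $\Delta=m^{o(1)}$, which includes almost all trees~\cite{Moon}. The logarithm in the edge-connectivity is also needed. For the complete binary tree of depth $h$, the $k$-edge-connected graphs of large minimum degree built in~\cite{KT1} can be decomposed only if a residue modulo $m$, which may be prescribed freely, is a sum of $k$ numbers from a fixed set of size at most $2h$. There are at most $\binom{2h+k}{k}$ such sums, and this is less than $m$ for $k\le h/10$.

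The proof does not use Theorem~\ref{thm:BT}. It does use the strong thin tree theorem (Theorem~\ref{thm:thin}), which comes from a recent manuscript of OpenAI~\cite{OAI}; see also the discussion in~\cite{KOY}. We borrow several ideas. Assigning edges to their ends by a modulo orientation is due to Thomassen~\cite{Th13}. Building homomorphic copies from an edge-colouring, and correcting residues by choosing one edge from each of several pairs, are due to Merker~\cite{Mer}. Letting well-connected subgraphs absorb unfinished trees is an idea of Klimo\v{s}ov\'a and Thomass\'e~\cite{KT1,KT2}. Our expanders are a variant of those of Koml\'os and Szemer\'edi~\cite{KS}.

Earlier proofs first find homomorphic copies and then disentangle them~\cite{BMOW,BHLMT}. Our copies are injective from the start. On one side of a bipartite graph, each vertex plays only one vertex of $T$. It therefore lies in very many copies in that role, and this gives enough freedom to make the vertices on the other side advance monotonically around a circle.

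Section~\ref{sec:def} fixes the notation and collects auxiliary results. Section~\ref{sec:mono} contains our main tool, the \emph{Monotone Lemma}. In Section~\ref{sec:frag} we use it to cut any graph into subtrees of $T$ with few loose ends at each vertex. In Section~\ref{sec:abs} we use it to find subgraphs, called absorbers, that can complete such subtrees. Section~\ref{sec:links} deals with divisibility, and Section~\ref{sec:main} puts these results together.

\section{Notation and auxiliary results}\label{sec:def}

Graphs are finite and simple; multigraphs may have loops and parallel edges. We write $d_G(v)$ for the degree, $N(S)$ for the set of neighbours of $S$, $\delta_G(S)$ for the cut defined by $S$, and $e(X,Y)$ for the number of edges between $X$ and $Y$. For a function $y$ we put $y(S)=\sum_{v\in S}y(v)$. Logarithms are binary, and $x=(1\pm\varepsilon)y$ means $|x-y|\le\varepsilon y$.

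Throughout, $T$, $m$ and $\Delta$ are as in Theorem~\ref{thm:main}. For a sufficiently large absolute constant $c_1$, we put
\[
L=\lceil c_1\Delta\log m\rceil,\qquad P=L^3,\qquad \eta=L^{-4},\qquad Q=L^{100}.
\]
The letter $d$ denotes an integer with $L^{1000}\le d\le mL^{2000}$. Note that $d^{1000}\le e^L$.

Root $T$ at a vertex $t_0$. We choose vertices $t_0,\dots,t_r$, and we let $T_j$ be the subtree formed by $t_j$ and its descendants, with $h_j$ edges. If $h_j>0$, we walk down from $t_j$, always to a child with a largest subtree, and let $t_{j+1}$ be the first vertex whose subtree has at most $h_j/2$ edges. Then
\begin{equation}\label{eq:chain}
h_0=m,\qquad h_r=0,\qquad h_j\le 2\Delta(h_{j+1}+1),\qquad r\le 1+\log m.
\end{equation}

\subsection{Spanning trees}

\begin{theorem}[OpenAI~\cite{OAI}]\label{thm:thin}
There is an integer $c_0$ such that every $k$-edge-connected multigraph has a spanning tree that contains at most a fraction $c_0/k$ of every cut.
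\end{theorem}

As long as half of every cut remains, we may apply this again to the remaining edges. This gives the following.

\begin{corollary}\label{cor:thin}
Every $k$-edge-connected multigraph has $\lfloor k/(4c_0)\rfloor$ edge-disjoint spanning trees, each containing at most a fraction $2c_0/k$ of every cut.
\end{corollary}

\begin{theorem}[Aharoni and Berger~\cite{AB}]\label{thm:AB}
Consider a family of multigraphs with non-negative edge weights, in which every cut has weight at least $2$. Suppose that some pairs of edges, possibly from different multigraphs, are in conflict, and that the edges in conflict with any given edge have total weight at most $1/2$. Then one can choose a spanning tree of each multigraph so that no two chosen edges are in conflict.
\end{theorem}

This is a special case of \cite[Theorem~4.5]{AB}. That theorem finds a base of a matroid in a simplicial complex if, for each set $S$, the connectivity parameter of the complex induced on $S$ is at least the rank of the matroid contracted to $S$. For an independence complex, this parameter is at least half the total domination number~\cite{Mes}. Here it is therefore at least the weight of $S$, and the cut condition makes this weight at least the required rank.

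\subsection{Orientations and splitting off}

\begin{theorem}[Hakimi~\cite{Hak}]\label{thm:hak}
Let $J$ be a multigraph and let $f\colon V(J)\to\mathbb Z$ have sum $|E(J)|$. If $|f(S)-d_J(S)/2|\le|\delta_J(S)|/2$ for every $S$, then $J$ has an orientation with out-degrees $f$.
\end{theorem}

\begin{theorem}[Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ}]\label{thm:mod}
Let $J$ be a $3k$-edge-connected multigraph and let $f\colon V(J)\to\mathbb Z$ have sum congruent to $|E(J)|$ modulo $k$. Then $J$ has an orientation whose out-degrees are congruent to $f$ modulo $k$.
\end{theorem}

The next result is obtained by applying Lov\'asz's splitting-off theorem to one vertex after another.

\begin{theorem}[Lov\'asz~\cite{Lov}]\label{thm:split}
Let $J$ be a $k$-edge-connected multigraph, $k\ge2$, in which all vertices outside a non-empty set $X$ have even degree. Then $E(J)$ can be partitioned into closed trails avoiding $X$ and trails meeting $X$ exactly in their ends, so that the latter, viewed as edges, form a $k$-edge-connected multigraph on $X$.
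\end{theorem}

\subsection{Random choices}

We use the Local Lemma~\cite{AS} in the following form, which follows from the general one by giving weight $e^{-jL/2}$ to the events of order $j$.

\begin{lemma}\label{lem:LLL}
Consider events determined by independent random variables, each event having an order $j\ge1$. Suppose that an event of order $j$ has probability at most $e^{-jL}$ and depends on at most $jd^{100}$ variables, and that each variable affects at most $d^{100j}$ events of order $j$. Then all the events can be avoided.
\end{lemma}

Unless stated otherwise, our events have order $1$ and say that some count over the edges at a vertex deviates from its mean. Their probabilities are bounded by Chernoff's inequality. At a vertex of degree greater than $4d$ we split the edges into \emph{groups} of size between $d$ and $2d$, impose the condition on each group, and add up.

\subsection{Tasks and fragments}

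A \emph{task} consists of a rooted forest with at most $m$ edges, an assignment of its roots to distinct vertices, and a set of at most $6m$ \emph{forbidden} vertices. A \emph{solution} is a copy of the forest that respects this assignment and whose non-root vertices are not forbidden. We ignore components without edges.

\begin{lemma}\label{lem:serve}
Let $H$ have minimum degree at least $40m$. If each vertex $v$ is a root in at most $d_H(v)/(9m)$ tasks, then the tasks have pairwise edge-disjoint solutions in $H$.
\end{lemma}

\begin{proof}
By Haxell's theorem~\cite{Hax}, it suffices to show the following: for every non-empty set $I$ of tasks and every set $W$ of fewer than $2m|I|$ edges, some task in $I$ has a solution in $H-W$. Starting from $H-W$, repeatedly delete a vertex $v$ whose current degree is less than $d_H(v)/4$. Let $Z$ be the set of deleted vertices. At most $|W|+d_H(Z)/4$ edges of $H$ meet $Z$, so $d_H(Z)\le4|W|<8m|I|$. Hence some task in $I$ has no root in $Z$. The remaining graph has minimum degree at least $10m$, so this task can be solved greedily.
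\end{proof}

A \emph{fragment} is a subgraph with at least one edge, together with an isomorphism to a subtree of $T$. A vertex of a fragment is \emph{open} if some edge of $T$ at the corresponding vertex is missing. The \emph{demand} of the fragment at that vertex is the number of edges in the missing branches there. Thus the size of a fragment and its demands add up to $m$.

\section{The Monotone Lemma}\label{sec:mono}

Let $T'=T_j$ with $h=h_j\ge1$. Let $T_A$ and $T_B$ be its bipartition classes, with the root in $T_B$. The vertices of $T_A$ are called \emph{types}, and $k_t$ is the degree of a type $t$. Put $N_h=5(\Delta+1)L^4h$. The elements of $\mathbb Z_{N_h}$ are called \emph{cells}, and the $\Delta+1$ multiples of $5L^4h$ are the \emph{special} cells.

\begin{definition}
A \emph{frame} is a bipartite multigraph with sides $A$ and $B$ in which each vertex of $B$ has a cell, and each vertex of $A$ has a type and is either \emph{regular} or \emph{irregular}. An edge has the type of its end in $A$ and the cell of its end in $B$. We require the following.
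\begin{itemize}
\item[(i)] For each $u\in B$ there is an integer $n(u)$ such that $u$ has exactly $k_tn(u)$ edges of each type $t$.
\item[(ii)] Each regular vertex $v$ of type $t$ has degree divisible by $k_t$, and has $(1\pm\eta)\mu_v$ edges in every cell, for some $\mu_v\ge\Delta$.
\item[(iii)] Each irregular vertex of type $t$ has degree $k_t$.
\end{itemize}
The frame is \emph{tame} if the edges at each irregular vertex lie in distinct special cells, and each $u\in B$ has at most $n(u)/\Delta$ edges of each type that go to irregular vertices.
\end{definition}

\begin{lemma}[The Monotone Lemma]\label{lem:mono}
The edges of a frame can be partitioned into homomorphic copies of $T'$, with $T_B$ mapped into $B$, so that the following holds.
\begin{itemize}
\item Each $u\in B$ is the image of each $s\in T_B$ in exactly $n(u)$ copies.
\item In each copy, if we delete the vertices of $T'$ mapped to irregular vertices, then every remaining component is mapped injectively.
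\end{itemize}
A tame frame has a $T'$-decomposition.
\end{lemma}

\begin{proof}
Put $g=L^4$ and $\alpha=1+6\eta$. We first define an \emph{offset} $o(s)\ge g$ for each non-root $s\in T_B$, and a \emph{span} $\ell(s)$ for each $s\in T_B$, working upwards from the leaves. Let $w(s)$ be the number of vertices of $T_B$ in the subtree of $s$. Let $s_1,\dots,s_p$ be the grandchildren of $s$, in non-decreasing order of $w$; here $p\le\Delta^2$. Put $b_0=0$ and
\[
o(s_i)=\alpha(b_{i-1}+g),\qquad b_i=\alpha\,o(s_i)+\ell(s_i),\qquad \ell(s)=b_p.
\]
With $\gamma=\alpha^{2\Delta^2}$, we have $\ell(s)\le\ell(s_p)+\gamma\big(pg+\sum_{i<p}\ell(s_i)\big)$ when $p\ge1$. Since $w(s_i)\le w(s)/2$ for $i<p$, induction gives
\[
\ell(s)\le g\,(w(s)-1)\,\gamma^{1+\log w(s)}\le 2gh.
\]

Next we colour the edges of the frame with the edges of $T'$. At a regular vertex of type $t$, order the edges cyclically by their cells and cut this order into consecutive blocks of size $k_t$. The edges at an irregular vertex form a single block. At $u\in B$, split the edges of type $t$ arbitrarily into $n(u)$ blocks of size $k_t$. The blocks of type $t$ are the vertices of a $k_t$-regular bipartite multigraph. By K\"onig's theorem, its edges can be coloured with the edges of $T'$ at $t$ so that each block sees each colour once. Then each $u\in B$ has $n(u)$ edges of every colour.

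Now we form stars. For each $u\in B$ and $s\in T_B$, group the edges at $u$ whose colour is incident with $s$ into $n(u)$ stars, each having one edge of each such colour. If the frame is tame, at most $n(u)$ of these edges go to irregular vertices, and we put them into different stars. The edges at an irregular vertex form one star. At a regular vertex $v$ of type $t$, the $i$th star takes from block $i$ the edge whose colour joins $t$ to its parent. For each child $s$ of $t$, it takes the edge of colour $ts$ from block $i+\lceil o(s)\mu_v/k_t\rceil$, with indices read cyclically.

Every edge lies in one star at each of its ends. Gluing the stars along their common edges gives a partition into homomorphic copies of $T'$ with the first property.

In a star at a regular vertex $v$, the edge of colour $ts$ comes between $(o(s)-2)\mu_v$ and $(o(s)+2)\mu_v$ places after the parent edge. By~(ii), it lies $x$ cells after it, where
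\[
\frac{o(s)}{\alpha}\le\frac{o(s)-2}{1+\eta}-1\le x\le\frac{o(s)+2}{1-\eta}+1\le\alpha\,o(s).
\]
Consider a component as in the statement; its top vertex lies in $T_B$. By induction, for each $s\in T_B$ in the component, the vertices of $T_B$ that lie in the component and in the subtree of $s_i$ are placed between $b_{i-1}+g$ and $b_i$ cells after $s$. Hence the vertices of $T_B$ in the component lie in distinct cells, within an arc of length at most $2gh$. The vertices of $T_A$ are mapped to vertices of distinct types. This proves the second property.

Finally, suppose that the frame is tame. Special cells are $5gh$ apart, so each component has at most one vertex in a special cell. By the choice of the stars, each component is then adjacent to at most one irregular vertex. So each copy has at most one irregular vertex. The components around it contain distinct special cells and therefore lie in disjoint arcs. Hence the copy is injective.
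\end{proof}

\section{Decomposition into fragments}\label{sec:frag}

Our aim in this section is Lemma~\ref{lem:frag}. Random types and cells cannot be evenly spread in all neighbourhoods of an arbitrary graph, so we first find subgraphs in which they can. Put $M=d^{50}$. A vertex is \emph{split} by a bipartition of a set if it has neighbours in both parts.

\begin{lemma}\label{lem:sub}
Let $1\le q\le d/L^{100}$ be an integer. Every bipartite graph of minimum degree at least $d$ has a subgraph $H$ with at least one edge, of one of the following kinds.
\begin{itemize}
\item[(a)] $H$ has maximum degree at most $4d$, and every $S\subseteq V(H)$ satisfies
\[
|\delta_H(S)|\ge(2d/P)\min\{|S|,|V(H)\setminus S|,2M\}.
\]
\item[(b)] $H$ has sides $X$ and $Y$, all vertices of $X$ have degree $\lceil d/4\rceil$, and every bipartition of $Y$ splits more than $d^{18}$ vertices. Moreover, $Y$ has a $q$-colouring in which each $x\in X$ has $(1\pm\eta^3)d_H(x)/q$ neighbours of each colour.
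\end{itemize}
\end{lemma}

\begin{proof}
Let $X_0$ be the larger side, and keep exactly $d$ edges at each of its vertices. Let $Y_0$ be the set of vertices that now have degree greater than $d^{21}$. Then $|Y_0|\le|X_0|/d^{20}$.

Suppose that at least half of the edges meet $Y_0$. Then at least $|X_0|/4$ vertices of $X_0$ have $\lceil d/4\rceil$ edges to $Y_0$; keep exactly that many at each of them. Colour $Y_0$ at random. For some colouring, at least half of these vertices see the colours as in~(b); call them good. Take a minimal non-empty set $Y\subseteq Y_0$ that contains the neighbourhoods of more than $d^{18}(|Y|-1)$ good vertices, and let $X$ consist of these vertices. The minimality of $Y$ gives~(b).

Otherwise, for some $j$, there are $e\ge d|X_0|/(50\log d)$ edges whose end outside $X_0$ has degree in $[2^j,2^{j+1})$. Keep only these edges. We claim that some subgraph has maximum degree at most $4d$ and at least $d/(200\log d)$ times as many edges as vertices. This is clear if $2^j\le d$. If $2^j>d$, keep each vertex of $X_0$ with probability $p=d/2^j$, and then delete the vertices of degree greater than $4d$. By Markov's inequality, each edge survives with probability at least $p/2$. The expected number of vertices is at most $p|X_0|+e/2^j\le2p|X_0|$, and the claim follows.

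Put $\psi(x)=\sum_{0\le i\le\log 2M}\max\{x-2^i,0\}$. Then
\[
\psi(x+y)-\psi(x)-\psi(y)\ge\tfrac12\min\{x,y,2M\}.
\]
The subgraph just found satisfies $|E|>(4d/P)\psi(|V|)$. A minimal subgraph with this property satisfies~(a).
\end{proof}

\begin{lemma}\label{lem:frag}
The edges of any graph can be partitioned into fragments so that each vertex is open in at most $L^{1002}$ of them.
\end{lemma}

\begin{proof}
First remove copies of $T$ as long as possible. What remains has an orientation with out-degrees at most $m$. We then perform rounds $j=1,\dots,r-1$. In round $j$, put $h=h_j$ and $d=hL^{1000}$. By~\eqref{eq:chain}, at the start of the round we shall have an orientation with out-degrees at most $32\Delta d$. As long as some subgraph has average degree at least $8d$, we do the following.

By a random bipartition, there is a bipartite subgraph of minimum degree at least $d$ with all edges directed from one side to the other. Apply Lemma~\ref{lem:sub} to it with $q=h$. Let $B$ and $A$ be the tails and the heads of the resulting graph $H$. In case~(b), the vertices of $Y$ have degree greater than $d^{18}$, so $A=Y$.

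Label $A$ with the edges of $T_j$, using the given colouring in case~(b) and random labels in case~(a). The type of a vertex is the end of its label in $T_A$. Give each vertex of $B$ a random cell, and call each edge \emph{loose} with probability $\eta^2$. By Lemma~\ref{lem:LLL}, we may assume the following.
\begin{itemize}
\item Each $u\in B$ has $(1\pm\eta^3)d_H(u)/h$ edges to each label, of which at least $\eta^2d_H(u)/(2h)$ are loose.
\item Each $v\in A$ has $(1\pm\eta^3)d_H(v)/N_h$ edges in each cell, of which at most $2\eta^2d_H(v)/N_h$ are loose.
\end{itemize}
Drop loose edges until each $u\in B$ has exactly $n(u)=\lfloor(1-\eta^3)d_H(u)/h\rfloor$ edges to each label.

At each $v\in A$, of type $t$ say, we now select fewer than $\Delta$ edges, so that the number of the other edges at $v$ is divisible by $k_t$. Spreading the selection evenly over the edges at $v$ gives each $u\in B$ a load of at most $4\Delta P$. By the integrality of flows, we can select at most $4\Delta P\le n(u)/2$ edges at each $u$. The number of selected edges of type $t$ is divisible by $k_t$. Detach them from $A$, and attach them, $k_t$ at a time, to new irregular vertices of type $t$. The result is a frame for $T_j$.

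Apply Lemma~\ref{lem:mono} and delete the irregular vertices. The components with at least one edge are fragments, and we remove them from the graph. The dropped and the selected edges stay in the graph. An open vertex of one of these fragments is either the image of $t_j$ or the tail of a selected edge. So no vertex of $A$ is open, and each $u\in B$ is open at most $2n(u)$ times while losing at least $hn(u)/2$ out-edges.

Hence each vertex is open in at most $128\Delta L^{1000}$ fragments from round $j$. At the end of the round, we reorient the remaining graph with out-degrees at most $8d$. After the last round the out-degrees are at most $16\Delta L^{1000}$. Make each remaining edge a fragment whose head is a leaf of $T$. Summing over the rounds gives the bound.
\end{proof}

\section{Absorbers}\label{sec:abs}

\begin{definition}
A graph $U$ with at least one edge is an \emph{absorber} if it has the following property. Take any tasks rooted in $V(U)$, with at most $L^{1003}$ of them rooted at each vertex, whose total number of edges is congruent to $|E(U)|$ modulo $m$. Then the tasks have edge-disjoint solutions in $U$ whose removal leaves a graph with a $T$-decomposition.
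\end{definition}

In this section $d=mL^{2000}$, and types and cells refer to $T'=T$. Our goal is the following result.

\begin{lemma}\label{lem:abs}
Every bipartite graph of minimum degree at least $d$ contains an absorber.
\end{lemma}

Let $H$ be given by Lemma~\ref{lem:sub} with $q=N_m$. A \emph{direction} is an ordered pair $(A,B)$ of the two sides of $H$; the vertices of $B$ are its \emph{owners}. In case~(a) we use both directions, and in case~(b) only $(A,B)=(X,Y)$. We shall cut the absorber into three frames for each direction, indexed by \emph{layers} $i\in\{1,2,3\}$. Each $v\in A$ will be regular in two layers, and the third layer is denoted by $\iota(v)$. A \emph{channel} is a tuple $(A,B,i,t)$ consisting of a direction, a layer and a type. Each channel needs a connected structure of its own, along which residues modulo $k_t$ can be moved.

\subsection{Centres}

The next lemma provides these structures in case~(a).

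\begin{lemma}\label{lem:centres}
In case~(a), $H$ has a $3m$-edge-connected spanning subgraph $R$ with $d_R(v)\le\eta^4d_H(v)$ for all $v$. Moreover, there are a map $\iota$ and a set of \emph{centres}, each with a special cell, such that the following holds in $H'=H-E(R)$.
\begin{itemize}
\item[(i)] Each vertex has between $Q/(2P)$ and $8Q$ neighbouring centres, and these occupy all special cells.
\item[(ii)] Each vertex $v$ has $(1\pm\eta^3)d_{H'}(v)/3$ neighbours with each value of $\iota$.
\item[(iii)] For each channel $(A,B,i,t)$ there are $3\Delta+1$ spanning trees on the centres in $B$, whose edges are paths of $H'$ of length $2$ or $4$. The vertices of $A$ on these paths, called the \emph{guests} of the channel, have $\iota=i$.
\item[(iv)] The interiors of all these paths are pairwise disjoint. The inner vertex of a path of length $2$ is not a centre. Any two paths of length $4$ are at distance at least $3$ in $H$. Each centre is adjacent to at most $Q^5$ guests of each channel.
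\end{itemize}
\end{lemma}

\begin{proof}
Let $R$ be the union of $3m$ trees given by Corollary~\ref{cor:thin}. It contains at most a fraction $\eta^4$ of each cut. So $H'$ satisfies~(a) with $d/P$ in place of $2d/P$. From now on, neighbourhoods and edge counts refer to $H'$.

Make each vertex a centre with probability $\rho=Q/d$, give each centre a random special cell, and choose $\iota$ at random. For a direction $(A,B)$, let $W_i$ be the set of non-centres in $A$ with $\iota=i$. We require~(i), and we require~(ii) with $\eta^3/2$ in place of $\eta^3$. In particular, each vertex of $B$ has at least $d/(4P)$ neighbours in $W_i$.

We impose one more family of conditions. Call a non-empty set $S_0\subseteq B$ \emph{relevant} if it is connected in the square of $H'$ and $Z=N(S_0)$ satisfies
\[
|S_0|\,d/P^6\le|Z|\le2M\qquad\text{and}\qquad|A\setminus Z|\ge|Z|/P^3.
\]
Let $Y_Z$ be the set of vertices of $N(Z)$ with at least $d/P^6$ neighbours outside $Z$, and let $Y'=N(Z)\setminus Y_Z$. Each vertex of $Y'$ has at least $d/(2P)$ neighbours in $Z$, so $|Y'|\le8P|Z|$. The cut defined by $Z\cup Y'$ has at least $d|Z|/P^4$ edges, and at most $8d|Z|/P^5$ of them meet $Y'$. Hence
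\[
e(Z,Y_Z)\ge d|Z|/(2P^4).
\]
We require, for each $i$, that at least $\rho\,e(Z,Y_Z)/16$ edges join $Z\cap W_i$ to centres in $Y_Z$.

To bound the probability of failure, expose first $Z\cap W_i$ and then the centres in $Y_Z$. Each time we have a sum of independent terms of size at most $4d$. So the probability is at most
\[
2\exp\big(-\Omega(\rho\,e(Z,Y_Z)/d)\big)\le2\exp\big(-\Omega(|S_0|Q/P^{10})\big)\le e^{-|S_0|L}.
\]
We give this event order $|S_0|$. The square of $H'$ has maximum degree at most $16d^2$, so each variable affects at most $d^{100j}$ events of order $j$. By Lemma~\ref{lem:LLL}, all our requirements can be met.

\begin{claim}\label{cl:small}
If a bipartition $\{S,S'\}$ of the centres in $B$ splits fewer than $d/P^6$ vertices of $W_i$, then $|N(S)|>M$ and $|N(S')|>M$.
\end{claim}

\begin{proof}
Suppose not. We may assume that either $|A|\le2M$ and $|S|\le|S'|$, or $|A|>2M$ and $|N(S)|\le M$. Start with a set $S_0$ consisting of one vertex of $S$, and write $Z=N(S_0)$. As long as $S$ contains a vertex of $Y_Z$, add such a vertex to $S_0$. At the end, $Y_Z\cap S=\emptyset$ and $|Z|\ge|S_0|d/P^6$. Every vertex of $Z$ with a neighbour in $S'$ is split.

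If $S_0$ is relevant, then by~(i) the number of split vertices of $W_i$ is at least
\[
\frac{\rho\,e(Z,Y_Z)}{16\cdot8Q}\ge\frac{|Z|}{256P^4}\ge\frac d{P^6}.
\]
Otherwise $|A\setminus Z|<|Z|/P^3$, which forces $|A|\le2M$ and so $|S|\le|S'|$. By~(i), $B$ contains at least $|A|Q/(8Pd)$ centres. Hence $e(S',W_i)\ge|A|Q/(64P^2)$, while $e(S',A\setminus Z)\le8Q|A|/P^3$. So at least $|A|/(1024P^2)\ge d/P^6$ vertices of $W_i$ are split. Both cases are contradictions.
\end{proof}

For each tree required in~(iii), we form a weighted multigraph on the centres in $B$. Its edges are the \emph{short} paths $zvz'$ with $v\in W_i$, of weight $2P^6/d$, and all \emph{long} paths $zvuv'z'$, of weight $d^{-40}$. Here $z$ and $z'$ are centres.

Every cut $\{S,S'\}$ has weight at least $2$. This is clear if $d/P^6$ vertices of $W_i$ are split. Otherwise, by Claim~\ref{cl:small}, each of $S$ and $S'$ has at least $M/d^3$ neighbours in $W_i$ that are not split. Let $Z$ be the set of vertices of $A$ with at least two neighbours in $S$. Then both $Z$ and $A\setminus Z$ have at least $M/d^3$ vertices. Putting each $u\in B$ on the side that contains most of its neighbours, we get from~(a) that
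\[
\sum_{u\in B}\min\{|N(u)\cap Z|,|N(u)\setminus Z|\}\ge(d/P)M/d^3\ge2d^{40}.
\]
So there are at least $2d^{40}$ paths $vuv'$ with $v\in Z$ and $v'\notin Z$. Each of them extends to a long path from $S$ to $S'$.

Partition the neighbourhood of each centre into at most $Q^5$ parts of size at most $5d/Q^5$. Two edges of our multigraphs are in conflict in each of the following cases:
\begin{itemize}
\item they share an inner vertex;
\item they belong to the same channel and have guests in a common part;
\item they are both long and are at distance at most $2$ in $H$.
\end{itemize}
There are at most $24\Delta m$ multigraphs, at most $4\Delta$ for each channel. In each of them, a vertex is the inner vertex of at most $64Q^2$ short paths. So the short paths in conflict with a given edge have total weight
\[
O\big(\Delta m\,Q^2P^6/d\big)+O\big(Q\cdot(d/Q^5)\cdot\Delta Q^2P^6/d\big)<1/4.
\]
Fewer than $d^{20}$ long paths are in conflict with a given edge. Theorem~\ref{thm:AB} now gives trees that satisfy~(iv).

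Finally, redefine $\iota$ at the two guests of each chosen long path, as~(iii) requires. This affects at most two neighbours of any vertex, so~(ii) holds.
\end{proof}

\subsection{Construction of the absorber}

We construct a subgraph $U$ of $H$ in three steps.

\medskip\noindent\textbf{Step 1: the network and the trees.}
In case~(a) we apply Lemma~\ref{lem:centres} and call $R$ the \emph{network}. If the middle vertex of a chosen long path is not a centre, we give it a special cell. For each guest $v$ of a channel of type $t$, we choose $k_t-1$ \emph{extra} edges of $H'$ from $v$ to centres. We choose these centres in distinct special cells, different from the cells of the two neighbours of $v$ on its path.

No edge is used twice. Indeed, by~(iv), an edge used for two different paths would join an inner vertex of one to an inner vertex of the other. Both of its ends would be centres, so both paths would be long, and they would be at distance at most $1$.

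In case~(b), all vertices of $Y$ are called centres, their cells are given by the colouring, and there are no guests. We choose $3m$ spanning trees on $Y$, whose union is the \emph{network}, and $3\Delta+1$ further spanning trees on $Y$ for each channel. Their edges are paths $yxy'$ of $H$. To find them, apply Theorem~\ref{thm:AB} with weight $2d^{-18}$ on each such path, two paths being in conflict if their middle vertices are equal or are reached by the same group of edges at a vertex of $Y$. The weight in conflict with a given path is $O(d^{-13})$.

In both cases, the edges of $H$ used so far are called \emph{reserved}. Each vertex $v$ has at most $2\eta^4d_H(v)$ reserved edges.

\medskip\noindent\textbf{Step 2: random marks.}
A \emph{label} is a pair $(i,e)$, where $i$ is a layer and $e\in E(T)$; its type is the end of $e$ in $T_A$. For each direction, give each $v\in A$ a random label in each of the two layers other than $\iota(v)$. In case~(b), $\iota(v)$ is also random, with one exception: the middle vertex of a path in a tree of a channel $(A,B,i,t)$ is given a label of type $t$ in layer $i$. This exception affects at most one edge of each group. Give a random cell to each owner that does not have one yet.

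Each unreserved edge independently receives the following.
\begin{itemize}
\item An owner, which is a random end in case~(a) and the end in $Y$ in case~(b).
\item A random one of the two labels of its other end.
\item A role. It joins each of three \emph{stocks} $R_1,R_2,R_3$ with probability $\eta^3$. It is a \emph{candidate} with probability $\pi$, where $\pi=\eta^4$ in case~(a) and $\pi=Q/d$ in case~(b). It is \emph{flexible} with probability $\eta/100$. Otherwise it is \emph{fixed}.
\end{itemize}
An edge of $H$ that is neither fixed nor flexible is \emph{minor}. Let $3mD_u$ be the expected number of fixed or flexible edges owned by $u$, so that $D_u\ge d_H(u)/(7m)$. Put $\mu_v=d_H(v)/(4N_m)$ in case~(a) and $\mu_v=d_H(v)/(2N_m)$ in case~(b). By Lemma~\ref{lem:LLL}, we may assume the following for each direction $(A,B)$, each $u\in B$ and each $v\in A$.
\begin{itemize}
\item[(F1)] Let $\lambda$ be a label. Among the edges owned by $u$, the number of fixed edges with label $\lambda$, plus half the number of flexible edges whose other end carries $\lambda$, is $(1\pm\eta^2)D_u$. At most $100\eta^3D_u$ minor edges join $u$ to vertices that carry $\lambda$.
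\item[(F2)] Let $I$ be a set of at most $3m/2$ labels. At least $\eta D_u|I|/1000$ flexible edges owned by $u$ go to vertices with exactly one label in $I$.
\item[(F3)] For each layer $i\ne\iota(v)$ and each cell, $v$ has $(1\pm\eta/2)\mu_v$ fixed edges of layer $i$ that are owned by neighbours in that cell. It has at most $\eta\mu_v/2$ non-fixed edges to that cell.
\item[(F4)] For each layer $i\ne\iota(v)$, the vertex $v$ has at least $4\Delta$ candidate edges of layer $i$ that are owned by centres. Each vertex $w$ of $H$ has at most $2\pi d_H(w)$ candidate edges, and at least $\eta^3d_H(w)/2$ edges in each stock.
\end{itemize}
Each count here has a mean, or an allowed error, of at least $L^{50}$. In case~(a), at most $8Q+1$ neighbours of a vertex have a prescribed cell, which is negligible in~(F3). For~(F2), note that the pair of labels of a vertex is an edge of $K_{m,m,m}$, and that at least $m|I|$ of its $3m^2$ edges leave $I$. Using Lemma~\ref{lem:centres}(ii) in case~(a), the mean is at least $\eta D_u|I|/200$. The failure probability $\exp(-\Omega(\eta D_u|I|))$ allows a union bound over all $I$.

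\medskip\noindent\textbf{Step 3: trails and slots.}
The \emph{class} of a channel $(A,B,i,t)$ consists of the vertices of $A$ whose label in layer $i$ has type $t$. Add to each of the $3\Delta+1$ trees of the channel, as leaves, the vertices of the class that are not yet on it. We use distinct candidate edges from~(F4) for this. Take the first $3\Delta$ trees, together with a subforest of the last one that makes the degrees of all centres even. Discard the unused paths and their extra edges.

By Theorem~\ref{thm:split}, the edges taken form trails of $H$. These are closed trails that avoid the class, and trails that are the edges of a $3\Delta$-edge-connected multigraph on the class.

Fix a leaf of $T$, and let $p$ be its neighbour. A \emph{slot} at a vertex $z$ is a copy of $T$ minus this leaf in which $z$ plays $p$. Each time a trail passes through an owner $z$ of its direction, we build a slot at $z$ that avoids the two neighbours of $z$ in this passage. In case~(b), we also build a slot at the middle vertex of each path of the network, avoiding the two ends of the path. Either of the two edges of a passage, or of a network path, completes its slot to a copy of $T$.

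The slots can be chosen pairwise edge-disjoint. In case~(b), a vertex $w$ needs $O(Qd_H(w)/d)$ slots, so Lemma~\ref{lem:serve} finds them in $R_2$. In case~(a), a vertex $z$ needs $O(\eta^4d_H(z))$ slots. We first choose the edges of these slots at $z$ greedily in $R_1$. Slots are needed only at centres and at middle vertices of long paths, so each vertex is the far end of at most $8Q+1$ of the chosen edges. Lemma~\ref{lem:serve} then completes the slots in $R_2$.

\medskip
Let $U$ consist of the fixed and the flexible edges, the stock $R_3$, the network, the trails, the extra edges that were not discarded, and the slots.

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
We show that $U$ is an absorber. Given the tasks, solve them in $R_3$ by Lemma~\ref{lem:serve}. The number of remaining edges of $U$ is divisible by $m$.

Each trail will be traversed in one of its two senses. Its edges that are directed towards an owner of its direction are \emph{kept}, and belong to that owner. Each of its other edges completes the slot at its tail. Whatever senses we choose, the number of edges that an owner keeps in each channel is the same, and each guest has exactly one kept edge. Extra edges belong to their centres.

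We first orient the network. In case~(a), each of its edges then belongs to its tail. In case~(b), for a path $yxy'$ directed from $y$ to $y'$, the edge $yx$ belongs to $y$, and $xy'$ completes the slot at $x$. Every edge outside the completed slots now has an owner, and the number of these edges is divisible by $m$. By Theorem~\ref{thm:mod}, we can choose the orientation so that each owner owns a multiple of $m$ edges.

Next, each owner $u$ distributes its edges among the labels. Write their number as $m(n_1+n_2+n_3)$, where the integers $n_i=n_i(u)$ differ by at most $1$. Fixed edges keep their labels. Each edge of $R_3$ or of the network takes one of the labels of its other end. The kept and the extra edges of a channel $(A,B,i,t)$ are counted under one label of type $t$ in layer $i$. By~(F1) and Lemma~\ref{lem:centres}(iv), each label has now received at most $3\eta^2D_u$ minor edges.

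Regard each flexible edge owned by $u$ as an edge joining the two labels of its other end. By~(F1), the number of edges that a label $(i,e)$ still needs in order to reach $n_i$ differs from half its degree in this multigraph by at most $10\eta^2D_u$. By~(F2) and Theorem~\ref{thm:hak}, the flexible edges can be assigned so that each label $(i,e)$ has exactly $n_i$ edges. Thus $u$ has $k_tn_i(u)$ edges of type $t$ in layer $i$.

Now consider a channel $(A,B,i,t)$. The total number of its edges, counted at the owners, is divisible by $k_t$, and each guest accounts for exactly $k_t$ of them. The number of kept edges at a vertex of the class is its out-degree in the multigraph of trails. So, by Theorem~\ref{thm:mod}, we can choose the senses of the trails so that each vertex of the class has a multiple of $k_t$ edges in the channel.

For each direction and each layer, the edges in that layer now form a frame whose irregular vertices are the guests. Condition~(ii) of the definition follows from~(F3). A guest is not also a regular vertex, because it has no label in this layer. The frame is tame, by the choice of the extra edges and because $Q^5+1\le n_i(u)/\Delta$. By Lemma~\ref{lem:mono}, each of these frames has a $T$-decomposition. Together with the completed slots, they decompose the remaining edges of $U$.
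\end{proof}

\section{Moving residues between absorbers}\label{sec:links}

An absorber works only when it is asked for the right number of edges modulo $m$. In this section we arrange this with $O(\Delta^2\log m)$ spanning trees. Put $\sigma_j=2h_j+1$ for $1\le j\le r$, and put $K=14\Delta c_0$. By~\eqref{eq:chain},
\begin{equation}\label{eq:sigma}
m\le6\Delta\sigma_1,\qquad\sigma_j\le6\Delta\sigma_{j+1},\qquad\sigma_r=1.
\end{equation}

\begin{lemma}\label{lem:flow}
Let $J_1,\dots,J_r$ be $K$-edge-connected multigraphs on a common vertex set $V$. Let $\beta\colon V\to\mathbb Z$ satisfy $\beta(V)\equiv\sum_j\sigma_j|E(J_j)|\pmod m$. Then the multigraphs can be oriented so that $\sum_j\sigma_jd^+_{J_j}(v)\equiv\beta(v)\pmod m$ for all $v$.
\end{lemma}

\begin{proof}
Let $F_j$ be a spanning tree of $J_j$ given by Theorem~\ref{thm:thin}. A \emph{shore} of $F_j$ is a component of $F_j$ minus an edge. If $b(V)=0$ and $|b(S)|\le a$ on all shores of $F_j$, then $b$ is the boundary of a flow on $F_j$ with values of size at most $a$. Hence
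\begin{equation}\label{eq:shore}
|b(S)|\le a\,|\delta_{F_j}(S)|\le(ac_0/K)\,|\delta_{J_j}(S)|\qquad\text{for every }S\subseteq V.
\end{equation}
The shores of a tree that avoid a fixed vertex form a laminar family, and the union of two laminar families has a totally unimodular incidence matrix~\cite[Theorem~41.11]{Sch}. So a real vector $y$ with integer sum can be \emph{rounded along} any two trees: there is an integer vector $f$ with the same sum such that $|y(S)-f(S)|<1$ on the shores of both.

Let $b_0=\beta-\sum_j\sigma_jd_{J_j}/2$. Round $b_0/m$ along $F_1$ to obtain $z$, and put $b_1=b_0-mz$. Suppose that $b_j$ has sum $0$ and that $|b_j(S)|\le6\Delta\sigma_j$ on the shores of $F_j$. By~\eqref{eq:sigma}, this holds for $j=1$. Put $y_j=d_{J_j}/2+b_j/\sigma_j$.

If $j<r$, round $y_j$ along $F_j$ and $F_{j+1}$ to obtain $f_j$, and put $b_{j+1}=\sigma_j(y_j-f_j)$. By~\eqref{eq:sigma}, $b_{j+1}$ again satisfies our assumption. For $j=r$, the vector
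\[
y_r=\beta-mz-\sum_{j<r}\sigma_jf_j
\]
is already integral, and we put $f_r=y_r$. Thus $\sum_j\sigma_jf_j\equiv\beta\pmod m$.

On the shores of $F_j$, the sums of $f_j-d_{J_j}/2$ are at most $7\Delta$ in absolute value. By~\eqref{eq:shore} and Theorem~\ref{thm:hak}, $J_j$ has an orientation with out-degrees $f_j$.
\end{proof}

\begin{lemma}\label{lem:links}
Put $k_1=40\Delta c_0r(K+1)$. Let $G$ be a $4c_0k_1$-edge-connected graph of minimum degree at least $mL^{4000}$. Then $G$ has a spanning subgraph $G_3$ of minimum degree at least $mL^{4000}/16$ with the following property.

For every non-empty $X\subseteq V(G)$ there is a set $E_X\subseteq E(G)\setminus E(G_3)$ such that, for every $\beta\colon X\to\mathbb Z$ with $\beta(X)\equiv-|E_X|\pmod m$, the set $E_X$ can be partitioned into fragments satisfying the following.
\begin{itemize}
\item All open vertices lie in $X$, and each $x\in X$ is open in at most $L$ fragments.
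\item The total demand at each $x\in X$ is congruent to $\beta(x)$ modulo $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G_0$ be the union of $k_1$ spanning trees given by Corollary~\ref{cor:thin}, oriented with out-degrees at most $k_1$. It contains at most half of the edges at each vertex. Take a balanced orientation of $G-E(G_0)$ and share the out-edges of each vertex equally among three spanning subgraphs $G_1,G_2,G_3$. Each has minimum degree at least $mL^{4000}/16$.

By Corollary~\ref{cor:thin}, $G_0$ contains $r(K+1)$ edge-disjoint spanning trees that together use at most $d_{G_0}(v)/(20\Delta)$ edges at each vertex $v$. For each $j\le r$, take $K$ of these trees and a subforest of one more, so that their union has even degrees. For each $x\in X$, add a new vertex joined to $x$ by $K$ parallel edges; note that $K$ is even. Apply Theorem~\ref{thm:split} with the set of new vertices. Discard the closed trails and shorten the others to paths. We obtain a $K$-edge-connected multigraph $J_j$ on $X$, of maximum degree at most $K$, whose edges are paths of $G_0$. We call these paths \emph{links}; all links are edge-disjoint.

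Deleting the edge above $t_j$ splits $T$ into $T_j$ and another rooted tree $T^j$, which has $m-1-h_j$ edges. At each inner vertex $v$ of each link of $J_j$ we build two \emph{parts}: a copy of $T_j$ and a copy of $T^j$, both rooted at $v$. All parts will be edge-disjoint from each other and from the links. The parts at $v$ will avoid the two neighbours of $v$ on the link, and also the parts of this link at these neighbours.

If $d_{G_0}(v)\ge10k_1$, we begin by choosing the edges of these parts at $v$ among the unused in-edges of $v$ in $G_0$. At most $d_{G_0}(v)/20$ such edges are needed, so at least $5k_1$ are available at each step. Hence we can avoid the at most $4\Delta+2$ vertices already chosen for the neighbouring parts. What is left of the parts gives tasks rooted at the tails of these edges. If $d_{G_0}(v)<10k_1$, the parts at $v$ are themselves tasks. Each vertex is a root in at most $3k_1$ tasks.

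By Lemma~\ref{lem:serve}, we solve in $G_1$ the tasks from the odd positions on the links, forbidding the vertices already chosen for the same part and for the neighbouring positions. Then we solve the other tasks in $G_2$ in the same way.

Let $E_X$ consist of the links and the parts. Orient a link of $J_j$, and let $uv$ be one of its edges, directed from $u$ to $v$. Join to this edge the copy of $T_j$ at $u$ and the copy of $T^j$ at $v$, whenever these vertices are inner. This uses each part exactly once. It gives copies of $T$, except for a demand of $h_j$ at the first vertex of the link and a demand of $m-1-h_j$ at its last vertex. So the total demand at $x\in X$ is congruent to
\[
\sum_j\big(\sigma_j\,d^+_{J_j}(x)-(h_j+1)\,d_{J_j}(x)\big)\pmod m.
\]
The sum of the demands is congruent to $-|E_X|$ for every orientation. Hence Lemma~\ref{lem:flow} gives an orientation with the required residues. Finally, each $x$ is open at most $rK\le L$ times.
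\end{proof}

\section{Decomposition of highly edge-connected graphs into trees}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a suitable constant $C$, the graph $G$ satisfies the hypothesis of Lemma~\ref{lem:links}. Let $G_3$ be the subgraph given by that lemma, and put $d=mL^{2000}$.

\medskip\noindent\textbf{Absorbers.}
Remove absorbers from $G_3$, one after another, as long as possible. Call the remaining graph $G'$. By Lemma~\ref{lem:abs}, it has no subgraph of average degree at least $4d$. So it has an acyclic orientation with out-degrees at most $4d$.

Keep only those absorbers $U$ that contain a vertex $x_U$ lying in no earlier absorber. The vertices $x_U$ are distinct, and every vertex of a removed absorber lies in one that we keep. Call a vertex \emph{outer} if it lies in no absorber. An outer vertex has all of its edges from $G_3$ in $G'$, so its in-degree is at least $12dL^{1004}$.

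By Hall's theorem, we can choose $3L^{1004}$ in-edges at each outer vertex so that no vertex is the tail of two chosen edges. Regard the tail of a chosen edge as a \emph{child} of its head. The chosen edges form a rooted forest $F$ in which the vertices with children are exactly the outer ones. In particular, there is at least one absorber. Colour $V(G)$ with three colours so that each outer vertex has $L^{1004}$ children of each colour.

Let $X$ be the set of the vertices $x_U$, and let $E_X$ be given by Lemma~\ref{lem:links}.

\medskip\noindent\textbf{Fragments.}
Consider the edges that lie neither in the kept absorbers, nor in $F$, nor in $E_X$. Split them into three graphs, the $c$th of which has no vertex of colour $c$. Apply Lemma~\ref{lem:frag} to each of them. Each resulting fragment misses a colour, and each vertex is open in at most $3L^{1002}$ fragments.

Process the outer vertices, parents before children. When we reach $y$, it is open in at most $3L^{1002}+1$ fragments. For each of them, add the at most $\Delta$ missing edges at $y$, using unused edges of $F$ from $y$ to its children. If the fragment came from the $c$th graph, use children of colour $c$. Then make each remaining edge from $y$ to a child a new fragment in which $y$ is a leaf of $T$; such a fragment may later use children of any colour. Each child of $y$ becomes open in at most one more fragment.

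All fragments remain injective. A vertex can be added only through the edge to its unique parent, so it is added at most once. It is also different from the original vertices of the fragment: it either has the missing colour, or is a proper descendant of both of them.

At the end, $F$ is used up and all open vertices lie in absorbers. Assign each vertex that is not outer to a kept absorber containing it, assigning $x_U$ to $U$.

\medskip\noindent\textbf{Completion.}
Let $\beta(x_U)$ be $|E(U)|$ minus the total demand at the vertices assigned to $U$. The total demand is congruent modulo $m$ to minus the number of edges in the fragments. Therefore
\[
\beta(X)\equiv|E(G)|-|E_X|\equiv-|E_X|\pmod m.
\]
Partition $E_X$ into fragments as in Lemma~\ref{lem:links}. Now every edge of $G$ lies in a fragment or in a kept absorber. Each vertex is open in at most $L^{1003}$ fragments, and the total demand assigned to each absorber $U$ is congruent to $|E(U)|$ modulo $m$.

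Treat the absorbers one at a time. For an absorber $U$, each fragment defines a task: its missing branches at the open vertices assigned to $U$, with the current vertices of the fragment forbidden. Solve these tasks in $U$, add the solutions to the fragments, and decompose the rest of $U$ into copies of $T$. After the last absorber, every fragment is a copy of $T$, and we have a $T$-decomposition of $G$.
\end{proof}

\section{Concluding remarks}

We have made no attempt to optimize the exponent $C$. Theorem~\ref{thm:main} gives a polynomial bound on $k_T$ for every tree, but the bound is nearly linear only when $\Delta=m^{o(1)}$. We have not proved that $k_T=O(m)$, even for bounded $\Delta$, and this remains the natural goal.

The two hypotheses of Theorem~\ref{thm:main} play separate roles in the proof. The edge-connectivity of $G$ is used only in Lemma~\ref{lem:links}, to move residues modulo $m$ between absorbers. The absorbers themselves exist in every graph of average degree $m(\Delta\log m)^{O(1)}$.

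\end{document}
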